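\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Crt}{\operatorname{Crt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trans}{\mathsf{T}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Failure of Temperature Chaos in Spherical Spin Glasses]
{Failure of Temperature Chaos in Spherical Spin Glasses with Several Steps of Replica Symmetry Breaking}
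\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaos in temperature was proved in \cite{CP} for generic even spherical spin glasses, provided that the two Parisi measures are uncoupled. Whether this condition is needed was left open. We show that it is. Every spherical mixed $p$-spin model without external field that has $k\geq2$ nondegenerate steps of replica symmetry breaking has $k$ distinct, explicit temperatures, no two of which are chaotic. With high probability, the overlap between two of these temperatures gives weight of order one to every atom shared by the two Parisi measures. For each $k$, such models form an open set which contains generic even models. The proof compares the partition function, up to a bounded factor, with the weight of a band found by maximizing the Hamiltonian on nested spheres.
\end{abstract}

\maketitle

\section{Introduction}

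A spin glass without external field is chaotic in temperature if two configurations, sampled with the same disorder at different temperatures, are asymptotically orthogonal. For Ising spins, Panchenko \cite{Pchaos} proved that every generic even mixed $p$-spin model is chaotic at every pair of distinct temperatures. Aronow and Lopatto \cite{AL} recently proved the same for the Sherrington--Kirkpatrick model.

On the sphere, Subag \cite{Spure} showed that the pure $p$-spin models are not chaotic at low temperature. This rests on the homogeneity of their Hamiltonians, and it is fragile. Chen and Panchenko \cite{CP} showed that a vanishing perturbation restores chaos, and Ben Arous, Subag and Zeitouni \cite{BSZ} proved chaos at low temperature for mixtures close to a pure model. For generic even mixtures, chaos was proved in \cite{CP} when the two Parisi measures are uncoupled. The authors raised the possibility that this condition cannot be removed, pointing to Rizzo's prediction \cite{Rizzo} that certain models with continuous replica symmetry breaking are not chaotic. To our knowledge, failure of chaos has not been proved for any fixed mixture that is not pure.

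One approach to this question is through the free energy of coupled copies with constrained overlaps. It was bounded by Panchenko and Talagrand \cite{PT} and computed by Ko \cite{Ko}, who gave temperature chaos as a motivation; see \cite{HBChen} for the non-convex case. Subag \cite{Sland} proved that constraining the overlap to a point in the support of both Parisi measures has no free energy cost. Results of this kind determine Gibbs probabilities only up to a factor $e^{o(N)}$, so they cannot disprove chaos. Indeed, the perturbed pure models of \cite{CP} are chaotic and have the same constrained free energies as the pure models.

In this paper we show that chaos fails whenever the Parisi measure has a finite number $k\geq2$ of steps and is nondegenerate. For each positive atom $q_j$ there is an inverse temperature $\beta_j$ at which the Parisi measure stops at $q_j$. We prove that the Gibbs measures at $\beta_j$ and at $\beta_l$, $l>j$, give weight of order one to a common cluster of depth $q_j$. In particular, Panchenko's theorem is false on the sphere. Together with \cite{CP}, this gives a memory effect in generic even models: the states at $\beta_1$ are lost under any small change of temperature, and they return at $\beta_2,\dots,\beta_k$. Rizzo's prediction itself concerns continuous replica symmetry breaking, and we do not settle it.

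The proof builds on several earlier ideas. The decomposition into bands around critical points is due to Subag \cite{Spure,Sland}, see also \cite{BSZ}. Moments of the number of critical points were computed in \cite{ABA,Ssecond,SZ,BSZ}. The truncation in our second moment arguments, and the interpolation bounds behind it, come from Huang and Sellke \cite{HS}, who worked at the exponential scale. We also use the log-concavity of the disorder given a Gibbs sample \cite{AL,CHI}, and Ehrhard's inequality in the manner of \cite{PV}. The main new ingredient is an upper bound on the partition function which is sharp up to a bounded factor and stable under perturbations of the mixture, so that it can be iterated over the levels of the Parisi measure.

\section{Model Description}

We scale configurations to have unit length. Let $S(q)=\{\sigma\in\R^N:|\sigma|^2=q\}$, and let $\lambda_N$ be the uniform probability measure on $S(1)$. A \emph{mixture} is a series $\xi(t)=\sum_{p\geq1}\gamma_p^2t^p$ with $\gamma_p\geq0$ and $\xi(2)<\infty$. It has \emph{no field} if $\gamma_1=0$. The Hamiltonian is defined on the unit ball by
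\begin{equation}
H_N(\sigma)=\sqrt N\sum_{p\geq1}\gamma_p\sum_{i_1,\dots,i_p\leq N}g_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\end{equation}
with i.i.d.\ standard Gaussian coefficients, so that $\E H_N(\sigma^1)H_N(\sigma^2)=N\xi(\sigma^1\cdot\sigma^2)$. The partition function and the Gibbs measure are
\begin{equation}
Z_{N,\beta}=\int e^{\beta H_N}\,d\lambda_N,\qquad dG_{N,\beta}=Z_{N,\beta}^{-1}e^{\beta H_N}\,d\lambda_N.
\end{equation}
They depend on $(\xi,\beta)$ only through the mixture $\zeta=\beta^2\xi$. Write $R=\sigma^1\cdot\sigma^2$ for the overlap. As in \cite{CP}, the pair $(\beta,\beta')$ is \emph{chaotic} if
\begin{equation}
\lim_{N\to\infty}\E\int|R|\,d(G_{N,\beta}\otimes G_{N,\beta'})=0,
\end{equation}
and an even mixture is \emph{generic} if the constants and the monomials $t^p$ with $\gamma_p\neq0$ span a dense subspace of $C[0,1]$.

For a probability measure $\mu$ with compact support in $[0,1)$, let
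\begin{equation}
\chi_\mu(t)=\int_t^1\mu([0,s])\,ds,\qquad \Gamma_\mu(t)=\int_0^t\frac{t-s}{\chi_\mu(s)^2}\,ds.
\end{equation}
The Crisanti--Sommers functional \cite{CS} is
\begin{equation}\label{eq:CS}
\sP(\zeta,\mu)=\frac12\Big[\zeta'(0)\chi_\mu(0)+\int_0^1\Big(\zeta''(t)\chi_\mu(t)+\frac1{\chi_\mu(t)}-\frac1{1-t}\Big)dt\Big].
\end{equation}
We use three known facts, valid for every mixture. They are collected in this generality in \cite[Sections 1 and 2]{HS}.
\begin{enumerate}
\item[(F1)] $N^{-1}\log Z_{N,\beta}$ converges in probability to $\inf_\mu\sP(\zeta,\mu)$ \cite{Tal,Chen}.
\item[(F2)] There is a unique minimizer, the Parisi measure. It is the measure $\mu$ such that $\Gamma_\mu-\zeta$ attains its minimum over $[0,1)$ at every point of the support of $\mu$ \cite[Proposition 2.1]{Tal}.
\item[(F3)] If $\chi$ is positive, nonincreasing, concave and piecewise linear on $[0,1]$, then with probability tending to one \cite{ChenSen,JT},
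\[
\frac1N\max_{S(1)}H_N\leq\frac12\Big[\xi'(0)\chi(0)+\int_0^1\Big(\xi''\chi+\frac1\chi\Big)\Big]+o(1).
\]
\end{enumerate}
By scaling, (F3) holds for $S(q)$ with $[0,q]$ in place of $[0,1]$.

\subsection{The Overlap at Two Temperatures}

Let $k\geq0$. We say that $\zeta$ is \emph{$k$-regular} if it has no field, is not a monomial, and there is a measure $\mu$ with support
\[
0=q_0<q_1<\dots<q_k<1
\]
such that
\begin{equation}\label{eq:regular}
\Gamma_\mu-\zeta\geq0\text{ on }[0,1),\qquad\{\Gamma_\mu=\zeta\}=\{q_0,\dots,q_k\},\qquad(\Gamma_\mu-\zeta)''(q_j)>0\text{ for all }j.
\end{equation}
By (F2), $\mu$ is the Parisi measure. Thus $k$-regularity means that there are $k$ steps of replica symmetry breaking and that the optimality condition is strict. The last inequality in \eqref{eq:regular} is the replicon condition $\zeta''(q_j)\chi_\mu(q_j)^2<1$. Our main result is the following.

\begin{theo}\label{theo:main}
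Suppose that $\beta^2\xi$ is $k$-regular with $k\geq2$, let $\mu$ be its Parisi measure, and put
\begin{equation}\label{eq:betaj}
\beta_j=\beta\,\frac{\chi_\mu(q_j)}{1-q_j},\qquad1\leq j\leq k.
\end{equation}
Then $\beta_1<\dots<\beta_k=\beta$. For all $1\leq j\leq l\leq k$, $0\leq i\leq j$ and $\epsilon>0$,
\begin{equation}\label{eq:main}
\lim_{\eta\downarrow0}\liminf_{N\to\infty}\pP\Big(G_{N,\beta_j}\otimes G_{N,\beta_l}\big(|R-q_i|\leq\epsilon\big)\geq\eta\Big)=1.
\end{equation}
In particular, none of the pairs $(\beta_j,\beta_l)$ is chaotic.
\end{theo}

The hypothesis requires no fine tuning of the mixture or of $\beta$.

\begin{theo}\label{theo:exist}
For every $k$, the $k$-regular mixtures form an open subset of the mixtures with no field, for the distance $\sum_p2^p|\gamma_p^2-\tilde\gamma_p^2|$. This subset contains a generic even mixture.
\end{theo}

\begin{cor}\label{cor:memory}
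For every $k\geq2$, there are a generic even mixture $\xi$ and a nonempty open interval of values of $\beta$ for which Theorem~\ref{theo:main} applies. For each such $\beta$, the pair $(\beta_1,\beta')$ is chaotic for all $\beta'\neq\beta_1$ close enough to $\beta_1$, and it is not chaotic for $\beta'\in\{\beta_2,\dots,\beta_k\}$.
\end{cor}

Theorem~\ref{theo:main} comes from a statement about one temperature. We call $m_0=0,m_1,\dots,m_k$ a \emph{greedy sequence} if, for each $i\geq1$, the point $m_i$ maximizes $H_N$ over
\begin{equation}
\big\{\sigma\in S(q_i):\sigma-m_{i-1}\perp m_1,\dots,m_{i-1}\big\}.
\end{equation}
The temperature enters this definition only through the radii. A probability measure $p$ on $S(1)$ is \emph{$\epsilon$-centered} at $m$ if
\begin{equation}
\int\big((\sigma-m)\cdot v\big)^2\,dp(\sigma)\leq\epsilon^2\quad\text{for every unit vector }v.
\end{equation}
We write $\Ent$ for relative entropy. For $\mu$ with support $0=q_0<\dots<q_k$, let
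\begin{equation}\label{eq:ell}
x_j=\mu([0,q_j]),\qquad\ell_N(\zeta,\mu)=N\sP(\zeta,\mu)-\sum_{j=0}^{k-1}\frac{\log N}{2x_j}.
\end{equation}

\begin{theo}\label{theo:greedy}
Suppose that $\zeta=\beta^2\xi$ is $k$-regular, $k\geq0$, with Parisi measure $\mu$. Then the sequence $\log Z_{N,\beta}-\ell_N(\zeta,\mu)$ is tight. For $0\leq i\leq k$ and $\epsilon>0$, so is, for large $N$,
\[
\sup\,\inf\big\{\Ent(p\,|\,G_{N,\beta}):p\text{ is $\epsilon$-centered at }m_i\big\},
\]
where the supremum is over all greedy sequences.
\end{theo}

\noindent\textbf{Remark.} The strict replicon condition is used throughout the proof. It fails on the continuous part of a Parisi measure, which is why the models of \cite{Rizzo} are not covered.

\subsection{Outline of the Paper}

Section~\ref{sec:cond} describes the Hamiltonian as seen from a critical point on an inner sphere and sets up an induction on $k$. In Section~\ref{sec:max} we locate the maximum over $S(q_1)$ up to a bounded error. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and the upper bound of the induction. They are combined in Section~\ref{sec:proofs} to prove Theorems~\ref{theo:greedy} and~\ref{theo:main}. Theorem~\ref{theo:exist} and Corollary~\ref{cor:memory} are proved in Section~\ref{sec:regular}.

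\section{Conditioning on a Critical Point}\label{sec:cond}

Until the proof of Theorem~\ref{theo:main}, we absorb the temperature into the mixture $\zeta$ and write $H$, $Z$ and $G$ for the Hamiltonian, the partition function and the Gibbs measure. The constants $c,C>0$ do not depend on $N$, which is always large.

By a net argument, there is an event $\cD$ of probability at least $1-e^{-N}$ on which, for every $p$, the Gaussian tensor of order $p$ has injective norm at most $Cp\sqrt N$. On $\cD$, the derivatives of $H$ of order at most three are bounded by $CN$ on the unit ball, uniformly over mixtures with $\zeta(2)\leq B$. We give this class of mixtures the topology of coefficientwise convergence and realize all of them with the same tensors. On $\cD$, the map $\zeta\mapsto H/N$ is then continuous in the $C^1$ norm, uniformly in $N$.

\subsection{Slices}

Let $\zeta$ be a mixture which is not a monomial and may have a field. Fix $q\in(0,1)$ and put $a=\zeta'(q)$, $b=\zeta''(q)$. For $m\in S(q)$, let
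\[
u(m)=\frac{H(m)}N,\qquad w(m)=\frac{m\cdot\nabla H(m)}{Nq}.
\]
Let $\nabla^\perp H(m)$ be the projection of the gradient onto $m^\perp$, and let $NW$ be the restriction of the Euclidean Hessian to $m^\perp$. The Hessian of $H|_{S(q)}$ at $m$ is $N(W-w)$. For $y\perp m$, define $H^{m,s}(y)$ by
\begin{equation}\label{eq:slice}
H\Big(\frac sqm+y\Big)=H\Big(\frac sqm\Big)+\frac{\zeta'(s)}a\,\nabla^\perp H(m)\cdot y+H^{m,s}(y),\qquad\text{and put }t_s=\frac{s^2}q.
\end{equation}
For a fixed $m$, differentiating the covariance gives the following.
\begin{enumerate}
\item[(a)] The restriction of $H$ to the line $\R m$, the vector $\nabla^\perp H(m)$, and the pair $(W,H^{m,s})$ are independent.
\item[(b)] The entries of $\nabla^\perp H(m)$ are i.i.d.\ with variance $Na$. The matrix $W$ is a GOE matrix of size $N-1$ with off-diagonal variance $b/N$. The covariance matrix of $\sqrt N(u,w)$ is
\[
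\Sigma=\begin{pmatrix}\zeta(q)&a\\a&a/q+b\end{pmatrix},
\]
which is invertible because $\zeta$ is not a monomial.
\item[(c)] $H^{m,s}$ has covariance $N[\zeta(t_s+y\cdot y')-\zeta(t_s)-\zeta'(s)^2\,y\cdot y'/a]$.
\end{enumerate}
The slice $\{\sigma\in S(1):\sigma\cdot m=s\}$ corresponds to $|y|^2=1-t_s$. After rescaling it to the unit sphere of $m^\perp$, the process $H^{m,s}$ is a Hamiltonian in dimension $N-1$ with mixture $\frac N{N-1}\zeta_s$, where
\begin{equation}
\zeta_s(t)=\zeta\big(t_s+(1-t_s)t\big)-\zeta(t_s)-\frac{\zeta'(s)^2}a(1-t_s)t.
\end{equation}
We denote its partition function by $Z^{m,s}$.

Now let $\mu$ have support $0=q_0<\dots<q_k$ with $k\geq1$ and $q_1=q$. Write
\[
\chi=\chi_\mu,\qquad\chi_1=\chi(q),\qquad\chi_0=\chi(0)=\chi_1+x_0q,\qquad\tilde\chi(t)=\chi_1-x_1(t-q).
\]
For $s$ near $q$, let $\mu_s$ have mass $x_1$ at $0$ and mass $\mu(\{q_j\})$ at $(q_j-t_s)/(1-t_s)$ for $2\leq j\leq k$. An affine change of variables in \eqref{eq:CS} shows that $\log(1-t_s)+2\sP(\zeta_s,\mu_s)-2\sP(\zeta,\mu)$ equals
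\[
\Big(\zeta'(t_s)-\frac{\zeta'(s)^2}a\Big)\tilde\chi(t_s)-\int_q^{t_s}\Big(\zeta''\tilde\chi+\frac1{\tilde\chi}\Big)-\zeta'(0)\chi_0-\int_0^q\Big(\zeta''\chi+\frac1\chi\Big).
\]
Integrating by parts, we get
\begin{multline}\label{eq:sliceP}
\tfrac12\log(1-t_s)+\sP(\zeta_s,\mu_s)-\sP(\zeta,\mu)\\
=-\frac12\Big[\frac{\zeta'(s)^2}a\tilde\chi(t_s)+x_1\big(\zeta(t_s)-\zeta(q)\big)+x_0\zeta(q)+\int_q^{t_s}\frac1{\tilde\chi}+\frac1{x_0}\log\frac{\chi_0}{\chi_1}\Big].
\end{multline}

Suppose that $\zeta$ is $k$-regular with Parisi measure $\mu$. Then
\[
(\Gamma_{\mu_q}-\zeta_q)(t)=(\Gamma_\mu-\zeta)\big(q+(1-q)t\big),
\]
since both sides vanish with their first derivatives at $0$ and have the same second derivative. The mixture $\zeta_q$ has no field, and its quadratic and cubic coefficients are positive. Hence \emph{$\zeta_q$ is $(k-1)$-regular with Parisi measure $\mu_q$}.

\subsection{The Kac--Rice Formula}

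Let $\Crt$ be the set of critical points of $H|_{S(q)}$. If $\phi(m)=\phi(m,H)\geq0$ is invariant under simultaneous rotations of $m$ and $H$, the Kac--Rice formula \cite[Chapter 6]{AW} gives
\begin{equation}\label{eq:KR}
\E\sum_{m\in\Crt}\phi(m)=V_N\,\E\big[\,|\det(w-W)|\,\phi(m)\,\big|\,\nabla^\perp H(m)=0\big],\qquad V_N\asymp\Big(\frac{eq}a\Big)^{N/2}.
\end{equation}
Here $V_N=\operatorname{Vol}(S(q))\,(2\pi Na)^{-(N-1)/2}N^{N-1}$, and $\asymp$ means equality up to bounded factors.

For $w>2\sqrt b$, let $\Omega(w)$ be the integral of $\log(w-\cdot)$ against the semicircle law on $[-2\sqrt b,2\sqrt b]$. Its standard closed form can be written as
\begin{equation}\label{eq:Omega}
\Omega(w)=\min_{0<\theta\leq b^{-1/2}}\Big(\theta w-\frac{b\theta^2}2-\log\theta-1\Big).
\end{equation}
The minimizer solves $w=1/\theta+b\theta$ and equals $\Omega'(w)$.

\begin{lem}\label{lem:det}
Uniformly for $(w,b)$ in compact subsets of $\{w>2\sqrt b>0\}$:
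\begin{enumerate}
\item $\|\det(w-W)\|_{L^r}\leq C_re^{N\Omega(w)}$ for every $r<\infty$. This remains true if the first row and column of $W$ are replaced by a Gaussian vector whose mean has norm at most $C$ and whose covariance is at most $C/N$.
\item $\E[\,|\det(w-W)|;\cA]\geq ce^{N\Omega(w)}$ for every event $\cA$ with $\pP(\cA)\geq1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth $f\geq\log|\cdot|$ with bounded derivatives, equal to $\log$ on a neighborhood of all the intervals $[w-2\sqrt b,w+2\sqrt b]$. Put $L=\tr f(w-W)$. Then $|\det(w-W)|\leq e^L$, with equality with probability tending to one. Smooth linear statistics of the GOE have bounded bias \cite{Schultz}, so $\E L=N\Omega(w)+O(1)$. Moreover, $L$ is an $O(1)$-Lipschitz function of standard Gaussian variables. Gaussian concentration gives both bounds. Changing the first row and column by a vector $v$ is a perturbation of trace norm at most $C|v|$, so it changes $L$ by at most $C|v|$. H\"older's inequality gives the remaining claim.
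\end{proof}

\subsection{The Induction}

Define
\begin{equation}\label{eq:F}
F(m,\epsilon)=\sup_p\Big(\int H\,dp-\Ent(p\,|\,\lambda_N)\Big)=\log Z-\inf_p\Ent(p\,|\,G),
\end{equation}
where $p$ ranges over the measures that are $\epsilon$-centered at $m$. Let $F_i(\epsilon)$ be the infimum of $F(m_i,\epsilon)$ over all greedy sequences. Theorem~\ref{theo:greedy} follows from the next two statements, which we prove together by induction on $k$.

\medskip
\noindent$(\mathrm L_k)$ \emph{Let $\zeta$ be $k$-regular with Parisi measure $\mu$. For $0\leq i\leq k$ and $\epsilon>0$,}
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\pP\big(F_i(\epsilon)\leq\ell_N(\zeta,\mu)-K\big)=0.
\]

\noindent$(\mathrm U_k)$ \emph{Let $\zeta^\circ$ be $k$-regular with Parisi measure $\mu^\circ$, and let $B>\zeta^\circ(2)$. There are $c,C>0$ such that, for all $(\zeta,\mu)$ in a neighborhood of $(\zeta^\circ,\mu^\circ)$, all $N\geq C$ and all $t\in\R$,}
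\[
\pP\big(\log Z\geq\ell_N(\zeta,\mu)+t\big)\leq Ce^{-x_0t}+e^{-cN}.
\]
\emph{Here $\zeta$ ranges over mixtures with $\zeta(2)\leq B$, possibly with a field, and $\mu$ ranges over the measures obtained from $\mu^\circ$ by moving its positive atoms.}

\medskip
In $(\mathrm U_k)$, the measure $\mu$ need not be the Parisi measure of $\zeta$. This generality is needed for the slices with $s\neq q$.

\section{The Maximum on the Inner Sphere}\label{sec:max}

In this section $\zeta$ is $k$-regular with $k\geq1$, $\mu$ is its Parisi measure, $\Gamma=\Gamma_\mu$ and $q=q_1$. For $t\leq q$ we have $\chi(t)=\chi_0-x_0t$ and $\Gamma'(t)=t/(\chi_0\chi(t))$. Integration by parts gives
\begin{equation}\label{eq:parts}
\int_0^t\zeta''\chi=\zeta'(t)\chi(t)+x_0\zeta(t),\qquad\int_0^t\frac1\chi=\frac t{\chi_0}+x_0\Gamma(t).
\end{equation}
Therefore \eqref{eq:regular} implies
\begin{equation}\label{eq:ident}
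a=\frac q{\chi_0\chi_1},\qquad x_0^2\zeta(q)=\log\frac{\chi_0}{\chi_1}-\frac{x_0q}{\chi_0},\qquad b\chi_1^2<1,\qquad\zeta''(0)\chi_0^2<1.
\end{equation}
Define $(u_*,w_*)^\trans=\Sigma(x_0,\chi_1)^\trans$. By \eqref{eq:parts} and \eqref{eq:ident},
\begin{equation}\label{eq:star}
u_*=x_0\zeta(q)+a\chi_1=\frac12\int_0^q\Big(\zeta''\chi+\frac1\chi\Big),\qquad w_*=\frac1{\chi_1}+b\chi_1>2\sqrt b,
\end{equation}
and the minimizer in \eqref{eq:Omega} at $w_*$ is $\chi_1$. Put
\[
\delta_0=\frac{w_*-2\sqrt b}2,\qquad e_N=Nu_*-\frac{\log N}{2x_0}.
\]
At $s=q$ the right side of \eqref{eq:sliceP} equals $-u_*$, so
\begin{equation}\label{eq:ellrec}
\ell_N(\zeta,\mu)=e_N+\frac N2\log(1-q)+\ell_N(\zeta_q,\mu_q).
\end{equation}

By \eqref{eq:KR} and Lemma~\ref{lem:det}, in the range $|w-w_*|\leq\delta_0$ the expected number of critical points has density $\asymp Ne^{N\Theta(u,w)}$ with respect to $du\,dw$, where
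\begin{equation}\label{eq:Theta}
\Theta(u,w)=\frac12\log\frac{eq}a+\Omega(w)-\frac12(u,w)\Sigma^{-1}(u,w)^\trans.
\end{equation}
Substituting \eqref{eq:ident} gives
\begin{equation}\label{eq:Theta0}
\Theta(u_*,w_*)=\frac12\Big(\log\frac{\chi_0}{\chi_1}-\frac{x_0q}{\chi_0}-x_0^2\zeta(q)\Big)=0,\qquad\nabla\Theta(u_*,w_*)=(-x_0,0).
\end{equation}

\begin{lem}\label{lem:first}
Let $\cA(m)$ be a rotation invariant event determined by $H^{m,q}$, and let $\pP(\cA)$ be its probability for a fixed $m$. For every $K\in\R$,
\[
\E\,\#\big\{m\in\Crt:H(m)\geq e_N-K,\ |w(m)-w_*|\leq\delta_0,\ \cA(m)\big\}\leq Ce^{x_0K}\,\pP(\cA)^{1/2}.
\]
\end{lem}

\begin{proof}
Since $\Omega$ is concave, \eqref{eq:Theta0} gives $\Theta(u,w)\leq-x_0(u-u_*)-c(w-w_*)^2$. In \eqref{eq:KR}, condition on $(u,w)$ and apply the Cauchy--Schwarz inequality, using (a) and Lemma~\ref{lem:det}. The integral over $w$ contributes $CN^{-1/2}$ and the integral over $u$ contributes $CN^{-1/2}e^{x_0K}$. These cancel the factor $N$ in the density.
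\end{proof}

For constants $c_0,r_0>0$ which are fixed in the next proof and depend only on $\zeta$, we call $m\in\Crt$ a \emph{$K$-peak} if
\begin{gather}
0\leq H(m)-e_N+K\leq1,\qquad|w(m)-w_*|\leq N^{-1/2},\label{eq:box}\\
H(m')\leq H(m)-c_0N|m'-m|^2\quad\text{for all }m'\in S(q)\text{ with }|m'-m|\leq r_0.\label{eq:peak}
\end{gather}

\begin{lem}\label{lem:second}
For every $n\geq1$ and $\delta>0$ there are $K,c>0$ such that, with probability at least $c$, there are $n$ distinct $K$-peaks whose pairwise inner products lie in $[-\delta,\delta]$.
\end{lem}

\begin{proof}
Replacing $\zeta(t)$ by $\zeta(qt)$ and $\chi(t)$ by $\chi(qt)/q$, we may compute as if $q=1$. We may also take $\delta$ small. Call a $K$-peak $m$ \emph{isolated} if $H(m')<e_N-K$ for all $m'\in S(1)$ with $\delta\leq|m\cdot m'|\leq1-\delta$. Let $X$ be the number of isolated $K$-peaks.

\smallskip\noindent\textit{Step 1: the first moment.} Fix $m$, and condition on $\nabla^\perp H(m)=0$ and on a value of $(u,w)$ satisfying \eqref{eq:box}. We claim that $m$ is an isolated $K$-peak with probability tending to one, uniformly in this value.

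The conditioned process is the original one plus a regression term. So its derivatives of order at most three are still $O(N)$ with probability tending to one. Also $W-w\leq-\delta_0$ with probability tending to one. Taylor's formula gives \eqref{eq:peak} for suitable $c_0$ and $r_0$.

Consider the slice $m\cdot m'=r$, and put $t=|r|\in(0,1)$. The first term on the right of \eqref{eq:slice} has conditional variance $O(N)$ and conditional mean $N(x_0\zeta(r)+\chi_1r\zeta'(r)+o(1))$. The second term vanishes. To the third we apply (F3), with the function $\chi(\max(r^2+\cdot\,,t))$ on $[0,1-r^2]$. Up to $o(1)$, the maximum of $H/N$ over the slice is at most
\[
x_0\zeta(r)+\chi_1r\zeta'(r)+\frac12\Big[\Big(\zeta'(t)-\frac{\zeta'(r)^2}a\Big)\chi(t)+\frac{t-t^2}{\chi(t)}+\int_t^1\Big(\zeta''\chi+\frac1\chi\Big)\Big].
\]
We have $\zeta(r)\leq\zeta(t)$. Completing the square and using $a=1/(\chi_0\chi_1)$,
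\[
\chi_1r\zeta'(r)-\frac{\chi(t)\zeta'(r)^2}{2a}\leq\frac{\chi_1t^2}{2\chi_0\chi(t)}=\frac t{2\chi_0}-\frac{t-t^2}{2\chi(t)}.
\]
By \eqref{eq:parts} and \eqref{eq:star}, the maximum is therefore at most $u_*-\frac{x_0}2(\Gamma-\zeta)(t)+o(1)$. The function $\Gamma-\zeta$ is bounded away from zero on $[\delta,1-\delta]$. A finite net of values of $r$ and the gradient bound prove the claim. Now \eqref{eq:KR}, Lemma~\ref{lem:det}(2) and \eqref{eq:Theta0} give $\E X\geq ce^{x_0K}$ for large $N$, with $c$ independent of $K$.

\smallskip\noindent\textit{Step 2: the second moment.} By \eqref{eq:peak}, distinct $K$-peaks are at distance more than $r_0$. For small $\delta$, an isolated $K$-peak $m$ thus has $|m\cdot m'|\geq\delta$ for at most two $K$-peaks $m'$, namely $m$ itself and one near $-m$. Hence $X^2\leq2X+X'$, where $X'$ counts the pairs of critical points which satisfy \eqref{eq:box} and have inner product $r\in(-\delta,\delta)$.

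We bound $\E X'$ by the two-point Kac--Rice formula. Let $v$ be the unit tangent vector at $m$ pointing towards $m'$, and define $v'$ at $m'$ in the same way. Put $b_0=\zeta''(0)$, and note that $b_0<a$ by \eqref{eq:ident}. In each of the $N-2$ directions orthogonal to $m$ and $m'$, the derivatives at the two points have correlation $\zeta'(r)/a$. They are independent of the six variables
\[
(u,w),\qquad(u',w'),\qquad h=\partial_vH(m)/N,\qquad h'=\partial_{v'}H(m')/N.
\]
After multiplication by $N$, the cross covariances of these variables are
\begin{align*}
(u,w)\text{ with }(u',w'):&\quad b_0r^2\begin{pmatrix}1/2&1\\1&2\end{pmatrix}+O(|r|^3),\\
(u,w)\text{ with }h',\text{ and }(u',w')\text{ with }h:&\quad b_0r\,(1,2)+O(r^2),\\
h\text{ with }h':&\quad b_0+O(|r|).
\end{align*}
In particular, their covariance is uniformly nondegenerate for small $r$.

The minor of $W$ on $\{m,m'\}^\perp$ is independent of the values and gradients of $H$ at $m$ and $m'$. Given these, the remaining row is Gaussian with bounded mean and covariance at most $C/N$. By Lemma~\ref{lem:det}(1) and the Cauchy--Schwarz inequality, the conditional expectation of the product of the two absolute determinants is at most $Ce^{N\Omega(w)+N\Omega(w')}$.

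It remains to compare the volume and the Gaussian density with those of two independent points. On \eqref{eq:box} we have $\Sigma^{-1}(u,w)^\trans=(x_0,\chi_1)^\trans+o(1)$. Put $\kappa=x_0+2\chi_1=\chi_0+\chi_1$. The correlation of $(u,w)$ with $(u',w')$ raises the exponent of the density by $b_0\kappa^2r^2/2$, to second order in $r$. Given these four variables, $h$ and $h'$ have mean $b_0\kappa r$ to first order, so requiring $h=h'=0$ lowers the exponent by $b_0^2\kappa^2r^2/(a+b_0)$. The volume contributes $\frac12\log(1-r^2)$, and the other directions contribute $-\frac12\log(1-\zeta'(r)^2/a^2)$. The total coefficient of $r^2$ is
\[
-\frac12+\frac{b_0^2}{2a^2}+\frac{b_0\kappa^2}2-\frac{b_0^2\kappa^2}{a+b_0}=-\frac12\,\frac{a-b_0}{a+b_0}\,(1-b_0\chi_0^2)(1-b_0\chi_1^2),
\]
which is negative by \eqref{eq:ident}. The errors are $o(1)r^2+O(|r|^3)$. For small $\delta$ we obtain
\[
\E X'\leq Ce^{2x_0K}\sqrt N\int_{-\delta}^\delta e^{-cNr^2}\,dr\leq Ce^{2x_0K}.
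\]
By the Paley--Zygmund inequality, $X\geq\E X/2$ with probability bounded below. If $K$ is large, then $X\geq2n$ on this event, and we can select $n$ peaks as required.
\end{proof}

To pass from positive probability to high probability we use convexity.

\begin{lem}\label{lem:Ehrhard}
Let $X_N$ be convex functions of the Gaussian disorder. Suppose that
\[
\liminf_{N\to\infty}\pP(X_N>-K_0)>0\text{ for some }K_0,\qquad\lim_{K\to\infty}\limsup_{N\to\infty}\pP(X_N>K)=0.
\]
Then $X_N$ is tight.
\end{lem}

\begin{proof}
Let $\psi_N(t)$ be the standard Gaussian quantile of $\pP(X_N\leq t)$. The sublevel sets of $X_N$ are convex, so $\psi_N$ is concave by Ehrhard's inequality \cite{Ehr}. By assumption, there are $C$ and $K$ with $\psi_N(-K_0)\leq C$ and $\psi_N(K)\geq C+1$ for large $N$. Concavity gives $\psi_N(-K_0-t)\leq C-t/(K+K_0)$ for all $t\geq0$.
\end{proof}

\begin{lem}\label{lem:max}
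The sequence $\max_{S(q)}H-e_N$ is tight. With probability tending to one, every maximizer $m$ satisfies $|w(m)-w_*|\leq\delta_0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:second} and Gaussian concentration, the maximum is at least $N(u_*-o(1))$ with probability tending to one. Fix a small $h$ of either sign, and apply (F3) on $S((1+h)^2q)$ with the function $\chi_0-x_0t$. By \eqref{eq:star}, the maximum of $H/N$ over this sphere is at most $u_*+hqw_*+Ch^2+o(1)$. On $\cD$ we also have
\[
H((1+h)m)/N\geq u(m)+hq\,w(m)-Ch^2.
\]
Using both signs of $h$, every maximizer satisfies $|w(m)-w_*|\leq C|h|+o(1)$. This proves the second claim. Lemma~\ref{lem:first} now gives $\pP(\max_{S(q)}H>e_N+K)\leq Ce^{-x_0K}+o(1)$, and the first claim follows from Lemmas~\ref{lem:second} and~\ref{lem:Ehrhard}.
\end{proof}

\section{Lower Bound --- Bands around the Peaks}\label{sec:lower}

We start with the replica symmetric case, in which $\mu$ is the point mass at $0$, $\ell_N=N\zeta(1)/2$ and $\Gamma_\mu(t)=-\log(1-t)-t$.

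\begin{lem}\label{lem:RS}
Let $\zeta$ be $0$-regular and $\epsilon>0$. Then $\pP(F(0,\epsilon)\geq\ell_N-1)\geq c$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$. Call $\sigma$ \emph{typical} if
\[
\int_{|\sigma\cdot\sigma'|\geq\delta}e^{H(\sigma')}\,d\lambda_N(\sigma')\leq e^{\ell_N-c_1N},
\]
and let $X$ be the integral of $e^{H-\ell_N}$ over the typical points. Then $\E X$ is the probability that a fixed $\sigma$ is typical for the shifted process $\sigma'\mapsto H(\sigma')+N\zeta(\sigma\cdot\sigma')$.

On the slice $\sigma\cdot\sigma'=r$, the process $H(\sigma')-H(r\sigma)$ has mixture $\zeta(r^2+(1-r^2)\,\cdot\,)-\zeta(r^2)$. Put $t=|r|$, and apply (F1) with the point mass at $t/(1+t)$. The contribution of the slice has exponential rate at most
\[
\zeta(r)+\frac12\log(1-t^2)+\frac12\big[\zeta(1)-\zeta(t)+t-\log(1+t)\big]\leq\frac{\zeta(1)}2-\frac12(\Gamma_\mu-\zeta)(t).
\]
Values of $t$ near $1$ are negligible by volume, and the others are handled by a finite net and the gradient bound. So $\E X\to1$ if $c_1>0$ is small. Since $\zeta''(0)<1$,
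\[
\E X^2\leq e^{-c_1N}\E X+C\sqrt N\int_{-\delta}^\delta e^{N(\zeta(r)-r^2/2)}\,dr\leq C.
\]
Hence $X\geq1/2$ with probability at least $c$. On this event, let $p$ be the Gibbs measure conditioned on the typical points. Then $\int H\,dp-\Ent(p\,|\,\lambda_N)=\ell_N+\log X$, and
\[
\Big\|\int\sigma\sigma^\trans dp\Big\|_{\mathrm{op}}^2\leq\int R^2\,dp^{\otimes2}\leq\delta^2+2e^{-c_1N}.
\]
So $p$ is $\epsilon$-centered at $0$ if $\delta$ is small.
\end{proof}

For the rest of this section, $\zeta$ is $k$-regular with $k\geq1$, and $q=q_1$. For $m\in S(q)$, let $F^m$ and $F^m_i$ be the quantities $F$ and $F_i$ for the process $H^{m,q}$, rescaled to the unit sphere of $m^\perp$, with radii given by the atoms of $\mu_q$.

\begin{lem}\label{lem:lift}
On $\cD$, for all $m\in\Crt$ and all $y$ in the unit ball of $m^\perp$,
\[
F\big(m+\sqrt{1-q}\,y,\,2\epsilon\big)\geq H(m)+\frac N2\log(1-q)+F^m(y,\epsilon)-C.
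\]
This remains true if the supremum defining the left side is restricted to measures supported in the band $|\sigma\cdot m-q|\leq N^{-1/2}$.
\end{lem}

\begin{proof}
Write $\sigma=sm/q+\sqrt{1-t_s}\,z$, with $z$ in the unit sphere of $m^\perp$. Under $\lambda_N$, the vector $z$ is uniform and independent of $s$, and near $q$ the density of $s$ is $\asymp\sqrt N(1-t_s)^{N/2}$. On $\cD$,
\begin{equation}\label{eq:semiconvex}
\Big|\frac{\partial^2}{\partial s^2}\Big(H(\sigma)+\frac N2\log(1-t_s)\Big)\Big|\leq CN\quad\text{for $s$ near $q$}.
\end{equation}
Let $p'$ be $\epsilon$-centered at $y$. Let $p$ be the law of $\sigma$ when $z$ has law $p'$ and $s$ is independent and uniform on $[q-N^{-1/2},q+N^{-1/2}]$. Then $p$ is $2\epsilon$-centered at $m+\sqrt{1-q}\,y$, and
\[
\int H\,dp-\Ent(p\,|\,\lambda_N)=\int\Big(H+\frac N2\log(1-t_s)\Big)dp-\Ent(p'\,|\,\lambda_{N-1})+O(1).
\]
Since $s$ has mean $q$, \eqref{eq:semiconvex} allows us to replace $s$ by $q$ with an error $O(1)$. At a critical point, \eqref{eq:slice} reads $H(m+\cdot)=H(m)+H^{m,q}$ on $m^\perp$. Taking the supremum over $p'$ finishes the proof.
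\end{proof}

\begin{lem}\label{lem:lower}
Assume $(\mathrm L_{k-1})$, and write $\ell_N=\ell_N(\zeta,\mu)$.
\begin{enumerate}
\item The conclusion of $(\mathrm L_k)$ holds for $1\leq i\leq k$.
\item For every $\epsilon>0$ there are $K,c,C>0$ such that, with probability at least $c$, we have $F(0,\epsilon)\geq\ell_N-C$, and some $K$-peak $m$ satisfies
\[
\int_{|\sigma\cdot m-q|\leq N^{-1/2}}e^H\,d\lambda_N\geq e^{\ell_N-C}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $0\leq i\leq k-1$ and $\epsilon'>0$, consider the event
\[
\cA_i(m)=\big\{F_i^m(\epsilon')\leq\ell_N(\zeta_q,\mu_q)-K'\big\}.
\]
The factor $N/(N-1)$ in the mixture of $H^{m,q}$ changes this process by $O(1)$ uniformly, with probability tending to one. So $(\mathrm L_{k-1})$, applied to $\zeta_q$, shows that $\limsup_N\pP(\cA_i)\to0$ as $K'\to\infty$. By Lemma~\ref{lem:first}, for every fixed $K$,
\begin{equation}\label{eq:nobad}
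\lim_{K'\to\infty}\limsup_{N\to\infty}\pP\big(\exists\,m\in\Crt:H(m)\geq e_N-K,\ |w(m)-w_*|\leq\delta_0,\ \cA_i(m)\big)=0.
\end{equation}

Let $(m_i)$ be a greedy sequence. Then $m_1\in\Crt$, and the points $(m_{i+1}-m_1)/\sqrt{1-q}$ form a greedy sequence for the rescaled process $H^{m_1,q}$. By Lemma~\ref{lem:lift}, on $\cD$ and for $i\geq1$,
\[
F(m_i,2\epsilon')\geq H(m_1)+\frac N2\log(1-q)+F^{m_1}_{i-1}(\epsilon')-C.
\]
Part (1) follows from Lemma~\ref{lem:max}, \eqref{eq:nobad} and \eqref{eq:ellrec}.

For part (2), take the $n$ peaks given by Lemma~\ref{lem:second}. If $K'$ is large, then by \eqref{eq:nobad} the probability that they exist and that none of them satisfies $\cA_0$ is still bounded below. By Lemma~\ref{lem:lift} and \eqref{eq:ellrec}, the band around each of them carries a measure $p$ which is $2\epsilon'$-centered at the peak and satisfies $\int H\,dp-\Ent(p\,|\,\lambda_N)\geq\ell_N-C$. The Gibbs variational principle gives the bound on the band. By convexity of the entropy, the average $\bar p$ of these $n$ measures satisfies the same inequality. The Gram matrix of the peaks has norm at most $1+n\delta$, so for unit vectors $v$,
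\[
\int(\sigma\cdot v)^2\,d\bar p\leq2\Big(\frac1n+\delta\Big)+8\epsilon'^2.
\]
This is at most $\epsilon^2$ for suitable $n$, $\delta$ and $\epsilon'$.
\end{proof}

\section{Upper Bound --- Summing over Critical Points}\label{sec:upper}

In this section $k\geq1$, and we prove $(\mathrm U_k)$ assuming $(\mathrm L_{k-1})$ and $(\mathrm U_{k-1})$. Fix $(\zeta^\circ,\mu^\circ)$ and $B$ as in $(\mathrm U_k)$. The numbers $u_*,w_*,c_0,r_0$ refer to $(\zeta^\circ,\mu^\circ)$. All other notation, including $q$, $a$, $b$ and $\chi$, refers to the nearby pair $(\zeta,\mu)$. The $x_j$ are the same for both pairs.

\subsection{Localization}

For $\delta>0$, let
\[
\cC=\big\{m\in\Crt:|u(m)-u_*|\leq\delta,\ |w(m)-w_*|\leq\delta\big\}.
\]

\begin{lem}\label{lem:local}
For every $\delta>0$ there are $c>0$ and a neighborhood of $(\zeta^\circ,\mu^\circ)$ on which, with probability at least $1-e^{-cN}$,
\[
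Z\leq2\sum_{m\in\cC}\int_{|\sigma\cdot m-q|\leq\delta}e^H\,d\lambda_N.
\]
\end{lem}

\begin{proof}
Fix a small $r\in(0,r_0)$, put $\eta=c_0r^2$, and define
\[
\Phi(\sigma)=\min_{m\in S(q)}\max\Big\{|\sigma\cdot m-q|,\ |u(m)-u_*|,\ |w(m)-w_*|,\ \eta+\max_{\substack{m'\in S(q)\\|m'-m|=r}}u(m')-u(m)\Big\}.
\]
If $\Phi(\sigma)<\eta$, then $H|_{S(q)}$ has a local maximum $\hat m$ within distance $r$ of the minimizing $m$. On $\cD$, and for $r$ small, we have $\hat m\in\cC$ and $|\sigma\cdot\hat m-q|\leq\delta$. So it suffices to show that $G(\Phi\geq\eta)\leq1/2$ with the stated probability.

First let $(\zeta,\mu)=(\zeta^\circ,\mu^\circ)$. By rotation invariance, the law of $\Phi(\sigma)$ under $\E G$ equals the law of $\Phi(\sigma_0)$, for a fixed $\sigma_0$, when the Gaussian measure is multiplied by the density $e^{H(\sigma_0)}/Z$. The logarithm of this density is concave in the disorder. Hence the tilted measure satisfies the Gaussian concentration inequality \cite[Chapters 2 and 5]{Ledoux}; for infinite mixtures this follows by truncating the series. Since $\Phi(\sigma_0)$ is $CN^{-1/2}$-Lipschitz in the disorder, there is a number $\bar\Phi_N$ with
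\[
\E G\big(|\Phi-\bar\Phi_N|\geq t\big)\leq2e^{-cNt^2}\quad\text{for all }t\geq0.
\]
On the band of Lemma~\ref{lem:lower}(2) we have $\Phi=o(1)$, by \eqref{eq:box} and \eqref{eq:peak}. By (F1), this band has Gibbs measure $e^{-o(N)}$ with probability bounded below. It follows that $\bar\Phi_N\to0$. By Markov's inequality, there is $c>0$ such that $G(\Phi\geq\eta/2)\leq e^{-2cN}$ with probability at least $1-e^{-2cN}$.

Now let $(\zeta,\mu)$ be close to $(\zeta^\circ,\mu^\circ)$. On $\cD$, passing from one pair to the other changes $\Phi$ by less than $\eta/2$, and changes the Gibbs density by a factor of at most $e^{cN}$. This proves the lemma.
\end{proof}

\subsection{The Exponent of a Slice}

Summing the $x_0$-th power of the weight of a slice over all critical points will produce the exponent
\begin{multline}\label{eq:J}
J(s,\theta)=\frac12\log\frac{eq}a-\frac{b\theta^2}2-\log\theta-1+\frac12\Big[x_0^2\zeta(t_s)+\frac{2x_0\theta s\zeta'(s)}q+\theta^2\Big(\frac aq+b\Big)\Big]\\
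+x_0\Big[\frac12\log(1-t_s)+\sP(\zeta_s,\mu_s)\Big],
\end{multline}
where $\theta$ is the free parameter in \eqref{eq:Omega}. The next inequality has no error term, although $\mu$ need not be optimal for $\zeta$. This is what allows the induction to close.

\begin{lem}\label{lem:exponent}
There is $c>0$ such that, for $(\zeta,\mu)$ near $(\zeta^\circ,\mu^\circ)$ and $s$ near $q$, some $\theta\in(0,b^{-1/2})$ satisfies
\[
J(s,\theta)\leq x_0\sP(\zeta,\mu)-c(s-q)^2.
\]
\end{lem}

\begin{proof}
Let $\Lambda=J(s,\theta)-x_0\sP(\zeta,\mu)$. By \eqref{eq:sliceP},
\begin{multline*}
2\Lambda=-1-\log\frac{a\theta^2\chi_0}{q\chi_1}+\frac{a\theta^2}q+\frac{2x_0\theta s\zeta'(s)}q-\frac{x_0\zeta'(s)^2}a\tilde\chi(t_s)\\
-x_0(x_1-x_0)\big(\zeta(t_s)-\zeta(q)\big)-x_0\int_q^{t_s}\frac1{\tilde\chi}.
\end{multline*}
Put $\rho=\chi_1/\chi_0$, $z=b\chi_1^2$ and $\nu=x_1/x_0$. Then $\nu>1$, while $\rho$ and $z$ stay in a compact subset of $(0,1)$. Define small quantities $\alpha,\omega,\eta,d$ by
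\[
a=\frac{(1+\alpha)q}{\chi_0\chi_1},\qquad\zeta'(s)=\frac{(1+\alpha+\omega)q}{\chi_0\chi_1},\qquad\theta=(1+\eta)\chi_1,\qquad s=(1+d)q.
\]
Here $\alpha$ is small because it vanishes at $(\zeta^\circ,\mu^\circ)$, by \eqref{eq:ident}. Let $D=x_0(s-q)/\chi_1$ and $\Delta=x_0(t_s-q)/\chi_1$. Since $x_0q=\chi_0-\chi_1$,
\[
(1-\rho)d=\rho D,\qquad\Delta=(2+d)D,\qquad(1-\rho)\omega=zD+O(D^2).
\]
Up to an error $O(|\alpha|^3+|\eta|^3+|D|^3)$, which is uniform in $(\zeta,\mu)$,
\begin{align*}
2\Lambda={}&-1-\log\big[(1+\alpha)(1+\eta)^2\big]+\rho(1+\alpha)(1+\eta)^2\\
&+2(1-\rho)(1+\eta)(1+d)(1+\alpha+\omega)-(1-\rho)(1-\nu\Delta)(1+\alpha+2\omega+\omega^2)\\
&-(\nu-1)\Big[(1-\rho)(1+\alpha)\Delta+\frac{z\Delta^2}2\Big]-\Delta-\frac{\nu\Delta^2}2.
\end{align*}
The constant term and the terms linear in $\alpha$, $\eta$ and $\omega$ cancel. The terms linear in $d$ and $\Delta$ add up to $2(1-\rho)d-\rho\Delta=-\rho^2D^2/(1-\rho)$. So, with the same error,
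\[
\Lambda=\frac{\alpha^2}4+\alpha\eta+\frac{1+\rho}2\eta^2+D\big(\alpha+(\rho+z)\eta\big)+D^2\Big(z-\nu(1-z)-\frac{(z-\rho)^2}{2(1-\rho)}\Big).
\]
Choose $\eta=-(\alpha+(\rho+z)D)/(1+\rho)$. It is small, so $\theta<b^{-1/2}$. Then
\[
\Lambda=-\frac{1-\rho}{1+\rho}\Big(\frac\alpha2-\frac{1-z}{1-\rho}D\Big)^2-(\nu-1)(1-z)D^2+O(|\alpha|^3+|D|^3).
\]
The quadratic form in $(\alpha,D)$ is uniformly negative definite, so it absorbs the error.
\end{proof}

\subsection{Proof of the Upper Bound}

Fix a small $\delta>0$, and let $\cG=(q+N^{-1/2}\mathbb Z)\cap[q-2\delta,q+2\delta]$.

\smallskip\noindent\textit{Step 1: reduction to slices.} For $m\in\Crt$, put
\[
Y(m,s)=e^{H(sm/q)}\,(1-t_s)^{N/2}\,Z^{m,s}.
\]
By \eqref{eq:slice}, this is $(1-t_s)^{N/2}$ times the average of $e^H$ over the slice. The integral over the band in Lemma~\ref{lem:local} is thus at most $C\sqrt N\int_{q-\delta}^{q+\delta}Y(m,s)\,ds$. On $\cD$, \eqref{eq:semiconvex} gives $\partial_s^2\log Y\geq-CN$. Between two consecutive points of $\cG$, the function $Y(m,\cdot)$ is therefore at most $C$ times the larger of its endpoint values. Hence, with probability at least $1-e^{-cN}$,
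\begin{equation}\label{eq:sumY}
Z\leq C\sum_{s\in\cG}\sum_{m\in\cC}Y(m,s).
\end{equation}

\noindent\textit{Step 2: the induction hypothesis.} Let $X(m,s)=\log Z^{m,s}-\ell_N(\zeta_s,\mu_s)$. If $\delta$ and the neighborhood are small, then for all $s\in\cG$ the pair $(\frac N{N-1}\zeta_s,\mu_s)$ is close to the $(k-1)$-regular pair obtained from the central slice of $(\zeta^\circ,\mu^\circ)$, and $\frac N{N-1}\zeta_s(2)\leq2B$. Moreover, $\ell_{N-1}(\frac N{N-1}\zeta_s,\mu_s)=\ell_N(\zeta_s,\mu_s)+O(1)$. For a fixed $m$, $(\mathrm U_{k-1})$ gives
\[
\pP\big(X(m,s)\geq t\big)\leq Ce^{-x_1t}+e^{-c_1N},
\]
where $c_1>0$ does not depend on $\delta$. Fix $x'\in(x_0,x_1)$. Since $x_1\leq1$, we get
\begin{equation}\label{eq:Xmoment}
\E\big[e^{x'X(m,s)};X(m,s)\leq c_1N\big]\leq C,\qquad\pP\big(X(m,s)>c_1N\big)\leq Ce^{-x_1c_1N}.
\end{equation}
By \eqref{eq:Theta0} and continuity, we can take $\delta$ and the neighborhood so small that $\Theta\leq x_1c_1/4$ on the window defining $\cC$. By \eqref{eq:KR}, Lemma~\ref{lem:det} and the Cauchy--Schwarz inequality, the expected number of pairs $(m,s)\in\cC\times\cG$ with $X(m,s)>c_1N$ is then exponentially small. So we may restrict the inner sum in \eqref{eq:sumY} to $\cC_s=\{m\in\cC:X(m,s)\leq c_1N\}$. With $T=\exp(\ell_N(\zeta,\mu)+t)$, Markov's inequality gives
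\begin{equation}\label{eq:markov}
\pP(Z\geq T)\leq e^{-cN}+C\sum_{s\in\cG}\E\sum_{m\in\cC_s}\min\big(Y(m,s)/T,1\big).
\end{equation}

\noindent\textit{Step 3: the first moment.} We apply \eqref{eq:KR} to each term of \eqref{eq:markov}, keeping the restriction on $w$ and dropping the one on $u$. Let $U=H(sm/q)$. Given $w$, $W$ and $H^{m,s}$, the variable $U$ is Gaussian with variance at least $cN$, because $\Sigma$ is invertible and $\delta$ is small. Its conditional law tilted by $e^{x_0U}$ has density at most $CN^{-1/2}$. Since $0<x_0<1$, the function $\min(e^v,1)e^{-x_0v}$ is integrable on $\R$. Therefore
\[
\E\big[\min(Y/T,1)\,\big|\,w,W,H^{m,s}\big]\leq CN^{-1/2}\,\E\big[(Y/T)^{x_0}\,\big|\,w,W,H^{m,s}\big].
\]
By (a), the pair $(W,H^{m,s})$ is independent of $(U,w)$. H\"older's inequality, Lemma~\ref{lem:det}(1) and \eqref{eq:Xmoment} give, for $|w-w_*|\leq\delta$,
\[
\E\big[\,|\det(w-W)|\,e^{x_0X};X\leq c_1N\,\big|\,U,w\big]\leq Ce^{N\Omega(w)}.
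\]
We bound $\Omega(w)$ by \eqref{eq:Omega}, with $\theta$ from Lemma~\ref{lem:exponent}, and then drop the restriction on $w$. What remains is
\[
\E e^{x_0U+N\theta w}=\exp\frac N2\Big[x_0^2\zeta(t_s)+\frac{2x_0\theta s\zeta'(s)}q+\theta^2\Big(\frac aq+b\Big)\Big].
\]
The exponential factors combine into \eqref{eq:J}. The powers of $N$ cancel: by \eqref{eq:ell}, the logarithmic terms in $\ell_N(\zeta,\mu)$ and $\ell_N(\zeta_s,\mu_s)$ differ by $(\log N)/(2x_0)$, which compensates the factor $N^{-1/2}$. By Lemma~\ref{lem:exponent},
\[
\E\sum_{m\in\cC_s}\min\big(Y(m,s)/T,1\big)\leq Ce^{-x_0t}\,e^{N(J(s,\theta)-x_0\sP(\zeta,\mu))}\leq Ce^{-x_0t}\,e^{-cN(s-q)^2}.
\]
The sum of the last factor over $s\in\cG$ is bounded, so \eqref{eq:markov} proves $(\mathrm U_k)$.\qed

\section{Comparison of Two Temperatures}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:greedy}]
For $k=0$ we have $x_0=1$ and $\E Z=e^{\ell_N(\zeta,\mu)}$, so $(\mathrm U_0)$ is Markov's inequality. The quantity $F(0,\epsilon)$ is a supremum of affine functions of the disorder, and it is at most $\log Z$. Hence $(\mathrm L_0)$ follows from $(\mathrm U_0)$ and Lemmas~\ref{lem:RS} and~\ref{lem:Ehrhard}.

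Let $k\geq1$, and assume $(\mathrm L_{k-1})$ and $(\mathrm U_{k-1})$. Section~\ref{sec:upper} proves $(\mathrm U_k)$. Lemma~\ref{lem:lower}(1) gives $(\mathrm L_k)$ for $i\geq1$. The case $i=0$ follows from $(\mathrm U_k)$, Lemma~\ref{lem:lower}(2) and Lemma~\ref{lem:Ehrhard}. This completes the induction. Since $F_i(\epsilon)\leq\log Z$, both $\log Z-\ell_N$ and $\log Z-F_i(\epsilon)$ are tight. By \eqref{eq:F}, this is the theorem.
\end{proof}

\begin{lem}\label{lem:trunc}
In the setting of Theorem~\ref{theo:main}, $\beta_1<\dots<\beta_k=\beta$, and $\beta_j^2\xi$ is $j$-regular with atoms $q_0,\dots,q_j$.
\end{lem}

\begin{proof}
The ratio $\beta_j/\beta$ is the average of $\mu([0,t])$ over $[q_j,1]$. So it is strictly increasing in $j$, equals $1$ for $j=k$, and exceeds $x_{j-1}$. Let $j<k$, and let $\mu^j$ have distribution function $(\beta/\beta_j)\mu([0,t])$ for $t<q_j$ and $1$ for $t\geq q_j$. By \eqref{eq:betaj}, $\beta_j\chi_{\mu^j}=\beta\chi_\mu$ on $[0,q_j]$. On $(q_j,1)$, the function $\beta_j\chi_{\mu^j}(t)=\beta_j(1-t)$ is a chord of the concave function $\beta\chi_\mu$, and lies strictly below it. Therefore
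\[
\beta_j^{-2}\Gamma_{\mu^j}-\xi\geq\beta^{-2}\Gamma_\mu-\xi,
\]
with equality on $[0,q_j]$ and strict inequality on $(q_j,1)$. Both sides are $C^2$, so \eqref{eq:regular} holds for $(\beta_j^2\xi,\mu^j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $m_0,\dots,m_k$ be a greedy sequence. By Lemma~\ref{lem:trunc}, its initial segments are greedy sequences for the models at $\beta_j$ and $\beta_l$. By Theorem~\ref{theo:greedy}, outside an event whose probability tends to zero as $N\to\infty$ and then $K\to\infty$, there are measures $p$ and $p'$ which are $(\epsilon/8)$-centered at $m_i$ and satisfy
\[
\Ent(p\,|\,G_{N,\beta_j})+\Ent(p'\,|\,G_{N,\beta_l})\leq K.
\]
Write $\sigma^1=m_i+v^1$ and $\sigma^2=m_i+v^2$. Then
\[
R-q_i=m_i\cdot v^1+m_i\cdot v^2+v^1\cdot v^2.
\]
Since $|m_i|\leq1$ and $|v^2|\leq2$, this has norm at most $\epsilon/2$ in $L^2(p\otimes p')$. So the event $A=\{|R-q_i|\leq\epsilon\}$ has $p\otimes p'$-probability at least $3/4$. The entropy inequality $P(A)\log(1/Q(A))\leq\Ent(P\,|\,Q)+\log2$ now gives
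\[
G_{N,\beta_j}\otimes G_{N,\beta_l}(A)\geq\exp\big(-\tfrac43(K+\log2)\big).
\]
This proves \eqref{eq:main}. Taking $i=1$ and $\epsilon=q_1/2$ shows that $(\beta_j,\beta_l)$ is not chaotic.
\end{proof}

\section{Regular Mixtures}\label{sec:regular}

Spherical models with two steps of replica symmetry breaking were found in \cite{CL}, and were shown to exist at zero temperature in \cite{AZ}. We need the strict conditions \eqref{eq:regular} at positive temperature, so we give a direct construction. It adds one step at a time by means of an interaction of high degree, as was done for Ising spins in \cite{ALdepth}.

\begin{proof}[Proof of Theorem~\ref{theo:exist}]
\textit{Step 1: openness.} Let $\zeta$ be $k$-regular with Parisi measure $\mu$. Let $\zeta_n\to\zeta$ have no field, and let $\mu_n$ be their Parisi measures. We have $\Gamma_{\mu_n}(t)\geq-\log(1-t)-t$, and by (F2), $\Gamma_{\mu_n}-\zeta_n\leq0$ on the support of $\mu_n$. So the supports, and all minimizers of $\Gamma_{\mu_n}-\zeta_n$, stay in a compact subset of $[0,1)$. Continuity of $\sP$ and uniqueness of the Parisi measure give $\mu_n\to\mu$ weakly. Hence $\Gamma_{\mu_n}-\zeta_n\to\Gamma_\mu-\zeta$ in $C^2$ on compact subsets of $[0,1)$.

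For large $n$, the minimizers of $\Gamma_{\mu_n}-\zeta_n$ therefore lie in small neighborhoods of the $q_j$, on which the second derivative is positive. Each neighborhood contains at most one minimizer, and it contains one because it is charged by $\mu_n$. The minimizer near $0$ is $0$, since the derivative vanishes there, so the minimum value is zero. Thus $\zeta_n$ is $k$-regular.

\smallskip\noindent\textit{Step 2: existence.} We construct a $k$-regular even mixture all of whose even coefficients are positive. For $k=0$, a small multiple of $\sum_{p\geq1}(t/4)^{2p}$ will do. Suppose that $\zeta$ is such a mixture for some $k$, with Parisi measure $\mu$. For $y<1$ close to $1$, let $\chi_y$ equal $\chi_\mu$ on $[0,q_k]$ and continue with slope $-y$ on $[q_k,1]$. This function is positive and concave. Put
\[
\phi_y(t)=\int_0^t\frac{t-s}{\chi_y(s)^2}\,ds-\zeta(t).
\]
On $[q_k,1]$, uniformly in $y$,
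\[
\phi_y=\frac1{y^2}\log\frac1{\chi_y}+O(1),\qquad\phi_y'=\frac1{y\chi_y}+O(1),\qquad\phi_y''=\frac1{\chi_y^2}+O(1).
\]
So $\phi_y$ is positive and log-convex wherever $\chi_y$ is small enough. Fix $t_0\in(q_k,1)$ such that this holds on $[t_0,1]$ for all $y$ close to $1$. On $[0,t_0]$ we have $\phi_y\to\Gamma_\mu-\zeta$ in $C^2$ as $y\uparrow1$, with equality on $[0,q_k]$. Hence, for all $y$ close to $1$,
\begin{equation}\label{eq:quad}
\phi_y(t)\geq c\min_{j\leq k}(t-q_j)^2\quad\text{on }[0,t_0].
\end{equation}

For a large even $n$, let $\pi_n$ be the linear combination of $t^2,t^4,\dots,t^{4k}$ which has the same value and derivative as $t^n$ at $q_1,\dots,q_k$, with $\pi_n=0$ if $k=0$. It exists by Hermite interpolation in the variable $t^2$, and its coefficients are $O(nq_k^n)$. Put $\omega_n=t^n-\pi_n$. On $[t_0,1]$, the ratio $\pi_n/t^n$ is exponentially small in $C^2$. So $\omega_n>0$ there, and
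\[
h=\log\phi_y-\log\omega_n
\]
satisfies $h''>0$ on $[t_0,1]$ and $h'(t_0)<0$, for large $n$ and uniformly in $y$. For fixed $n$, we have $h'(1)\to\infty$ as $y\uparrow1$. Choose $y=y(n)$ with $h'(1)>0$. Then $h$ has a unique minimizer $q_{k+1}\in(t_0,1)$, and
\[
A:=e^{h(q_{k+1})}\leq e^{h(1-1/n)}\leq C\log n,
\]
because $\phi_y\leq\Gamma_\mu-\zeta$.

Let $\tilde\zeta=\zeta+A\omega_n$. For large $n$, this is an even mixture with positive even coefficients. On $[0,t_0]$, the function $A\omega_n$ tends to zero in $C^2$ and vanishes with its derivative at $q_0,\dots,q_k$. On $[t_0,1]$ we have $\phi_y-A\omega_n=\omega_n(e^h-A)$. Together with \eqref{eq:quad}, this shows that $\phi_y-A\omega_n$ is nonnegative on $[0,1]$, vanishes exactly at $q_0,\dots,q_{k+1}$, and has positive second derivative at these points.

Finally, put $\beta=\chi_y(q_{k+1})/(1-q_{k+1})$. Then $\beta>y$, because $\chi_y(1)>0$. So there is a probability measure $\tilde\mu$ with support $\{q_0,\dots,q_{k+1}\}$ such that $\beta\chi_{\tilde\mu}=\chi_y$ on $[0,q_{k+1}]$ and $\beta\chi_{\tilde\mu}\leq\chi_y$ on $[q_{k+1},1]$. It follows that $\beta^{-2}\Gamma_{\tilde\mu}-\tilde\zeta\geq\phi_y-A\omega_n$, with equality on $[0,q_{k+1}]$. Hence $\beta^2\tilde\zeta$ is $(k+1)$-regular.
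\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:memory}]
By Theorems~\ref{theo:main} and~\ref{theo:exist}, it only remains to prove chaos near $\beta_1$. We use \cite[Theorem 2]{CP} in the following form: for a generic even mixture, two inverse temperatures are chaotic if both Parisi measures have an atom at $0$ and the products of the inverse temperature with the mass of this atom are different.

By Lemma~\ref{lem:trunc} and Step 1 above, $\beta'^2\xi$ is $1$-regular for $\beta'$ near $\beta_1$, and its Parisi measure $\mu'$ depends continuously on $\beta'$. Let $q'$ be the positive atom of $\mu'$. On $[0,q']$ we have $\beta'\chi_{\mu'}(t)=L-yt$, where $y=\beta'\mu'(\{0\})$. Consider
\[
f(t)=\int_0^t\frac{t-s}{(L-ys)^2}\,ds-\xi(t).
\]
On a fixed closed interval $I$ around $q_1$, and for all $\beta'$ near $\beta_1$, this function is strictly convex and attains its minimum value $0$ at $q'$. For fixed $y$, the quantity $\min_If$ is strictly decreasing in $L$. Hence $y$ determines $L$, then $q'$, and then $\beta'=(L-yq')/(1-q')$. So if $\beta'\neq\beta_1$, the two values of $y$ differ, and the pair $(\beta_1,\beta')$ is chaotic.
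\end{proof}

\end{document}
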